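\documentclass[12pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\mathcal M_{\infty}}
\newcommand{\one}{1_{\mathcal M}}
\newcommand{\rnd}{\rightsquigarrow}
\DeclareMathOperator{\Ra}{Re}
\DeclareMathOperator{\Ia}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}

\title[A short proof of the inverse theorem]{A short proof of the inverse theorem for amenable groups by rounding contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
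We give a short proof of the inverse theorem of De Chiffre, Ozawa and Thom for maps from a countable amenable group into a von Neumann algebra with a unitarily invariant, ultraweakly lower semi-continuous semi-norm. Its approximation estimate is obtained by applying one elementary lemma on discs of contractions three times. The proof needs only the first of the two original hypotheses, improves all four constants, and bounds the error at each group element.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Inverse theorems}

An inverse theorem explains why a function has a large uniformity norm in the sense of Gowers \cite{gow}. For the $U^2$-norm of a bounded function on a finite abelian group, the explanation is correlation with a character. Gowers and Hatami \cite{gh} showed that for matrix-valued functions on any finite group, the role of the character is played by a unitary representation of comparable dimension. De Chiffre, Ozawa and Thom then proved the following theorem. Here $\EE$ is an invariant mean and $\MM=\M\bar\otimes\mathbb B(\ell^2(\NN))$; the conventions are in Section \ref{prel}.

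\begin{theorem}[De Chiffre--Ozawa--Thom, {\cite[Theorem 3.1]{dot}}]\label{old}
Suppose that $G$ is a countable amenable group, $\M$ is a von Neumann algebra, and $\MM$ carries a unitarily invariant, ultraweakly lower semi-continuous semi-norm $\Vert\cdot\Vert$. If $\eps>0$ and a contraction-valued map $\ph\colon G\to\M$ satisfies
\begin{gather*}
\EE_x\EE_y\EE_z\Vert\one-\ph(x)\ph(y)^*\ph(yz)\ph(xz)^*\Vert<\eps,\\
\EE_x\EE_y\EE_z\Vert\one-\ph(xy)\ph(y)^*\ph(z)\ph(xz)^*\Vert<\eps,
\end{gather*}
then one can find a projection $P\in\MM$, a representation $\rho\colon G\to\mathcal U(P\MM P)$ and partial isometries $U,V\in P\MM\one$ with
\begin{gather*}
\EE_x\Vert\one-\ph(x)V^*\rho(x)^*U\Vert<44\eps,\\
\Vert\one-U^*U\Vert<20\eps,\qquad\Vert P-UU^*\Vert<15\eps,\qquad\Vert P-VV^*\Vert<85\eps.
\end{gather*}
\end{theorem}

The purpose of this note is to give a simpler proof. Theorem \ref{main} below omits the second hypothesis and has the constants $27,3,8,8$ in place of $44,20,15,85$.

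We keep the starting point of \cite{dot}. A dilation yields a representation $\pi$ and contractions $W,Y$ such that $\ph(x)Y^*\pi(x)^*W$ is close to $\one$. It remains to cut $\pi$ down to a spectral projection $P$ of the averaged operator $A=\EE_x\pi(x)^*WW^*\pi(x)$, and to turn $W$ and $Y$ into partial isometries. Almost all of the original proof is spent on these corrections. It estimates $A-A^2$, then $P-A$, then the discarded part of the product, and then the distance by which each of two further spectral cuts moves $PW$ and $PY$. The later estimates depend on the earlier ones.

Our proof makes none of these estimates. Call $X'$ a \emph{rounding} of $X$ if $X+z(X'-X)$ is a contraction for all complex $|z|\leq1$. Rounding one factor in a product of contractions at most triples the distance from the product to the identity (Lemma \ref{round}). Each of the three corrections is a rounding, which is checked in the operator norm alone, without any hypothesis on $\ph$. This accounts for the constant $27=3^3$. Afterwards only the defect projections of $U$ and $V$ have to be bounded, and one inequality handles both $P-UU^*$ and $P-VV^*$. We also obtain the dilation from the square root of a Gram matrix, so the Stinespring--Kasparov theorem is not needed.

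\subsection{Stability theorems}

Kazhdan \cite{kazh} proved that a uniformly almost multiplicative unitary-valued map on an amenable group is close in operator norm to a representation. For other norms one has to allow a small change of the underlying space. Results of this kind are deduced from the inverse theorems in \cite{gh} and \cite{dot}, and the argument of \cite{dot} has recently been adapted to compact groups in \cite{at,dbt}.

The closest earlier simplification known to us is de la Salle's proof \cite[Section 1]{dls} of the stability theorem for unitary-valued maps on finite groups. We borrow two ideas from it: to dominate $P$ by a multiple of $A$, and to take polar parts without a further spectral cut. That proof still estimates the size of each correction, using the Cauchy--Schwarz inequality for semi-norms from \cite{dot}, and it does not treat Theorem \ref{old}.

Discs of contractions are a classical tool. They underlie Shmul'yan's pre-order (see \cite{th}), and for the operator norm Lemma \ref{round} is the familiar numerical range argument for the geometry of the unit ball at the identity (compare \cite{bk,har}). Our contribution is to use this argument, in an arbitrary unitarily invariant semi-norm, for all three corrections.

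Sections \ref{prel} and \ref{secmain} contain the complete proof. Sections \ref{secinv} and \ref{secstab} recover the trace versions and the stability theorem of \cite{dot}.

\section{Preliminaries}\label{prel}

We follow the conventions of \cite{dot}. The group $G$ is countable, discrete and amenable, with unit $e$ and a fixed mean $\EE$ satisfying
\[
\EE_xf(x)=\EE_xf(gx)=\EE_xf(xg)=\EE_xf(x^{-1}),\qquad g\in G.\tag{\dag}\label{inv}
\]
For $f\colon G\to[0,\infty]$, we define $\EE_xf(x)$ as the supremum of the means of the bounded functions below $f$. Means of operator norm bounded families of operators are taken ultraweakly. The order of iterated means is never changed.

We regard $\M$ as the corner of $\MM$ given by a rank one projection of $\mathbb B(\ell^2(\NN))$, and write $\one$ for its unit and $1_\infty$ for the unit of $\MM$. The word \emph{contraction} always refers to the operator norm. The \emph{polar part} of $X$ is the partial isometry $S$ in the polar decomposition $X=S|X|$. It has the same kernel and the same closed range as $X$.

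The dilation that we need is a Kolmogorov decomposition of the kernel used in \cite{dot}, where the idea of using this kernel is credited to Shtern.

\begin{prop}\label{dil}
For every contraction-valued map $\ph\colon G\to\M$ there are a representation $\pi\colon G\to\mathcal U(\MM)$ and a contraction $W\in\MM\one$ such that the operators $W_x:=\pi(x)^*W$ satisfy
\[
W_y^*W_x=\EE_z\ph(yz)\ph(xz)^*,\qquad x,y\in G.
\]
\end{prop}

\begin{proof}
Choose matrix units $E_x\in\MM\one$ with $E_y^*E_x=\delta_{x,y}\one$, and weights $c_x>0$ with $\sum_xc_x=1$. Put
\[
R_z:=\sum_xc_xE_x\ph(xz),\qquad K:=\EE_zR_zR_z^*,\qquad W_x:=c_x^{-1}K^{1/2}E_x.
\]
Then $W_y^*W_x=(c_xc_y)^{-1}E_y^*KE_x$ has the required value, so each $W_x$ is a contraction. By \eqref{inv}, this value is unchanged when $(x,y)$ is replaced by $(xg,yg)$. Hence $\pi(g)W_x\xi:=W_{xg^{-1}}\xi$ defines a unitary representation on the closed span of the ranges of the $W_x$. Extend it by the identity on the orthogonal complement. Every unitary in the commutant of $\MM$ commutes with the $W_x$, hence with $\pi(g)$, so $\pi(g)\in\MM$. Take $W:=W_e$.
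\end{proof}

From now on, $\Vert\cdot\Vert$ is a semi-norm on an ideal of $\MM$, extended by $\infty$ outside that ideal. We assume that it is invariant under left and right multiplication by unitaries and that its unit ball is ultraweakly closed. The following facts are standard, and most of them appear in \cite[Section 2]{dot}.

\begin{prop}\label{facts}
Let $T,B,C\in\MM$ with $B\geq0$ and $C=C^*$, let $R,S\in\MM$ be contractions, and let $F\colon G\to\MM$ be bounded in operator norm. Then
\begin{gather}
\Vert RTS\Vert\leq\Vert T\Vert=\Vert T^*\Vert,\tag{$\spadesuit$}\label{ideal}\\
T^*T\leq B\ \Longrightarrow\ \Vert TT^*\Vert\leq\Vert B\Vert,\tag{$\clubsuit$}\label{flip}\\
-B\leq C\leq B\ \Longrightarrow\ \Vert C\Vert\leq\Vert B\Vert,\tag{$\heartsuit$}\label{order}\\
\Vert\EE_xF(x)\Vert\leq\EE_x\Vert F(x)\Vert.\tag{\ddag}\label{mean}
\end{gather}
\end{prop}

\begin{proof}
By the Russo--Dye theorem \cite{rd}, every contraction is an operator norm limit of convex combinations of unitaries. This gives the inequality in \eqref{ideal}. The equality follows because $T^*=S^*TS^*$ for the polar part $S$ of $T$.

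If $T^*T\leq B$, then $T=RB^{1/2}$ for a contraction $R\in\MM$, namely the map $B^{1/2}\xi\mapsto T\xi$ extended by zero on $\ker B$ (Douglas' lemma \cite{doug}). So $TT^*=RBR^*$, which proves \eqref{flip}. Taking $T=C^{1/2}$ proves \eqref{order} for $C\geq0$. For general $C$, put $Q:=\chi_{[0,\infty)}(C)$ and $J:=Q-Q^\perp$. Then \eqref{order} follows from
\[
JC=|C|=QCQ-Q^\perp CQ^\perp\leq QBQ+Q^\perp BQ^\perp=\tfrac12(B+JBJ).
\]

By the bipolar theorem, $\Vert T\Vert=\sup_\omega|\omega(T)|$, where $\omega$ runs over the normal functionals dominated by $\Vert\cdot\Vert$. Each of them satisfies $|\omega(\EE_xF(x))|\leq\EE_x|\omega(F(x))|\leq\EE_x\Vert F(x)\Vert$, which gives \eqref{mean}.
\end{proof}

\begin{defi}
For $X,X'\in\MM$, we write $X\rnd X'$ and call $X'$ a \emph{rounding} of $X$ if $X+z(X'-X)$ is a contraction for every $z\in\mathbb C$ with $|z|\leq1$.
\end{defi}

This relation is preserved by taking adjoints and by multiplying with contractions on either side.

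\begin{lemma}\label{round}
\begin{enumerate}
\item[(i)] If $T,T'\in\M$ and $T\rnd T'$, then $\Vert\one-T'\Vert\leq3\Vert\one-T\Vert$.
\item[(ii)] The polar part of a contraction $X$ is a rounding of $X$.
\item[(iii)] If $YY^*\leq A\leq1_\infty$ and $P=\chi_{[1/4,1]}(A)$, then $Y\rnd PY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $D:=T'-T$. Since $T+zD$ is a contraction in $\M$, we have $\Ra(zD)\leq\Ra(\one-T)$. Taking $z=\pm1,\pm i$ and using \eqref{order} and \eqref{ideal}, we see that $\Vert\Ra D\Vert$ and $\Vert\Ia D\Vert$ are at most $\Vert\one-T\Vert$. Now use $\one-T'=(\one-T)-\Ra D-i\Ia D$.

(ii) If $X=S|X|$, then $X+z(S-X)=S\big(|X|+z(1_\infty-|X|)\big)$, and $|t+z(1-t)|\leq1$ for $t\in[0,1]$.

(iii) The operator $Y_z:=Y+z(PY-Y)=(1_\infty-zP^\perp)Y$ satisfies $Y_zY_z^*\leq AP+|1-z|^2AP^\perp\leq1_\infty$.
\end{proof}

\section{The main theorem}\label{secmain}

\begin{theorem}\label{main}
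Let $G$, $\M$ and $\Vert\cdot\Vert$ be as in Section \ref{prel}, and let $\ph\colon G\to\M$ be contraction-valued. Put
\[
\eta(x):=\EE_y\EE_z\Vert\one-\ph(x)\ph(y)^*\ph(yz)\ph(xz)^*\Vert
\]
and suppose that $\EE_x\eta(x)\leq\eps$. Then there are a projection $P\in\MM$, a representation $\rho\colon G\to\mathcal U(P\MM P)$ and partial isometries $U,V\in P\MM\one$ such that
\[
\Vert\one-\ph(x)V^*\rho(x)^*U\Vert\leq27\eta(x),\qquad x\in G,
\]
and
\[
\Vert\one-U^*U\Vert\leq3\eps,\qquad\Vert P-UU^*\Vert\leq8\eps,\qquad\Vert P-VV^*\Vert\leq8\eps.
\]
\end{theorem}

Taking the mean over $x$ in the first estimate gives Theorem \ref{old}.

\begin{proof}
Take $\pi$, $W$ and $W_x$ from Proposition \ref{dil}, and define the contractions
\[
Y:=\EE_yW_y\ph(y),\qquad A:=\EE_yW_yW_y^*.
\]
Two applications of \eqref{mean} give
\begin{equation}\label{start}
\Vert\one-\ph(x)Y^*W_x\Vert\leq\EE_y\Vert\one-\ph(x)\ph(y)^*W_y^*W_x\Vert\leq\eta(x).
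\end{equation}
By \eqref{inv}, $A$ commutes with $\pi$. Moreover $YY^*\leq A$, because in the Hilbert space norm $|Y^*\xi|^2\leq(\EE_y|W_y^*\xi|)^2\leq\EE_y|W_y^*\xi|^2=\langle A\xi,\xi\rangle$. Let
\[
P:=\chi_{[1/4,1]}(A),\qquad\rho(x):=P\pi(x),
\]
and let $U$ and $V$ be the polar parts of $PW$ and $PY$.

By Lemma \ref{round}(iii) and (ii), we have $Y\rnd PY$, $PW\rnd U$ and $PY\rnd V$. Therefore
\begin{equation}\label{chain}
\begin{aligned}
\ph(x)Y^*\pi(x)^*W&\rnd\ph(x)(PY)^*\rho(x)^*PW\\
&\rnd\ph(x)(PY)^*\rho(x)^*U\\
&\rnd\ph(x)V^*\rho(x)^*U.
\end{aligned}
\end{equation}
By \eqref{start} and Lemma \ref{round}(i), the three products on the right are within $3\eta(x)$, $9\eta(x)$ and $27\eta(x)$ of $\one$. This proves the first estimate.

The first of these products, say $T$, annihilates $q:=\one-U^*U$. Thus $\Vert q\Vert=\Vert(\one-T)q\Vert\leq3\eta(x)$ for every $x$, and so $\Vert q\Vert\leq3\eps$.

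For the last two estimates, let $p\leq P$ be a projection, and let $S_x\in\MM\one$ be contractions with $pS_x=0$. Then
\[
W_x^*pW_x=(W_x-S_x)^*p(W_x-S_x)\leq(W_x-S_x)^*(W_x-S_x)\leq2\Ra(\one-S_x^*W_x).
\]
Since $P\leq4A$, we also have $p\leq4pAp$. Using \eqref{order}, \eqref{mean} and \eqref{flip} in turn, we get
\begin{equation}\label{defect}
\Vert p\Vert\leq4\EE_x\Vert pW_xW_x^*p\Vert\leq8\EE_x\Vert\one-S_x^*W_x\Vert.
\end{equation}
The projection $p=P-VV^*$ annihilates $Y$. So we may take $S_x=Y\ph(x)^*$, and \eqref{start} gives $\Vert p\Vert\leq8\eps$. The projection $p=P-UU^*$ annihilates $W$. So for any $a\in G$ we may take $S_x=W\ph(y)\ph(a)^*$, where $y=x^{-1}a$. Then $S_x^*W_x=\ph(a)\ph(y)^*W_y^*W_a$. By \eqref{inv}, the mean over $x$ in \eqref{defect} equals the mean over $y$, so \eqref{start} gives $\Vert p\Vert\leq8\eta(a)$. Averaging over $a$ finishes the proof.
\end{proof}

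\begin{rem}
The semi-norm plays no part in the construction of $P$, $\rho$, $U$ and $V$. One choice of these therefore works for all semi-norms at once.
\end{rem}

\section{The inverse theorem}\label{secinv}

Let $\tau$ be a normal trace on $\MM$ with $\tau(\one)=1$. Its restriction to $\M$ is a normal state, and the semi-norms $\Vert T\Vert_p=\tau(|T|^p)^{1/p}$ are of the kind considered above. For a contraction-valued map $\ph\colon G\to\M$, write
\[
u(\ph):=\EE_x\EE_y\EE_z\tau\big(\ph(x)\ph(y)^*\ph(yz)\ph(xz)^*\big).
\]
With $W_x$, $Y$ and $A$ as in Section \ref{secmain}, the trace property on $\M$ gives
\begin{equation}\label{tr}
\EE_x\tau(\ph(x)X^*W_x)=\tau(X^*Y),\qquad X\in\MM\one.
\end{equation}
In particular $u(\ph)=\tau(Y^*Y)\geq0$. The next two statements contain Theorems 4.1 and 4.2 of \cite{dot}.

\begin{cor}
If $u(\ph)\geq1-\eps$, then there are $P,\rho,U,V$ of the form in Theorem \ref{main} with
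\begin{gather*}
\EE_x\tau(\ph(x)V^*\rho(x)^*U)\geq1-39\eps^{1/2},\\
\Vert\one-U^*U\Vert_2\leq5\eps^{1/2},\qquad\Vert P-UU^*\Vert_2,\ \Vert P-VV^*\Vert_2\leq12\eps^{1/2}.
\end{gather*}
\end{cor}

\begin{proof}
A contraction $T\in\M$ satisfies $|1-\tau(T)|^2\leq\Vert\one-T\Vert_2^2\leq2-2\Ra\tau(T)$. By the Cauchy--Schwarz inequality, Theorem \ref{main} applies to $\Vert\cdot\Vert_2$ with $(2\eps)^{1/2}$ in place of $\eps$. Multiply $U$ by a scalar of modulus one to make the mean trace non-negative.
\end{proof}

When $u(\ph)$ is far from $1$, we use the same operator $A$ with a different threshold.

\begin{theorem}
If $u(\ph)\geq c>0$, then there are $P,\rho,U,V$ of the form in Theorem \ref{main} with
\[
\EE_x\tau(\ph(x)V^*\rho(x)^*U)\geq\frac c2,\qquad\frac c2\leq\tau(UU^*),\ \tau(VV^*)\leq\tau(P)\leq\frac2c.
\]
\end{theorem}

\begin{proof}
Put $P:=\chi_{[c/2,1]}(A)$ and $\rho:=P\pi$. By \eqref{mean} for $\Vert\cdot\Vert_1$, we have $\tau(A)\leq1$, so $\tau(P)\leq2/c$. Let $s:=\tau(Y^*P^\perp Y)$. By \eqref{tr} with $X=P^\perp Y$ and the Cauchy--Schwarz inequality,
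\[
s^2\leq\EE_x\tau(X^*W_xW_x^*X)=\tau(X^*AX)\leq\tfrac c2s.
\]
Hence $s\leq c/2$ and $\tau(Y^*PY)\geq c/2$. Let $V$ be the polar part of $PY$, and let $U$ be the polar part of $Z:=\EE_x\rho(x)V\ph(x)^*$. Using \eqref{tr} once more,
\[
\tau(Z^*U)=\tau(|Z|)\geq|\tau(Z^*W)|=\tau(V^*Y)=\tau(|PY|)\geq\tau(Y^*PY)\geq\tfrac c2,
\]
which is the first claim. Finally, $\ph(x)V^*\rho(x)^*U$ is a product of contractions in $\M$ with $V^*V$ and $U^*U$ among the factors. Its trace is therefore bounded in modulus by $\tau(V^*V)$ and by $\tau(U^*U)$.
\end{proof}

\section{Stability of $\eps$-representations}\label{secstab}

The pointwise estimates also give \cite[Theorem 5.2]{dot}, whose constants are $71$, $40$ and $30$.

\begin{theorem}
Let $G$, $\M$ and $\Vert\cdot\Vert$ be as in Section \ref{prel}. Suppose that $\ph\colon G\to\mathcal U(\M)$ satisfies $\EE_h\Vert\ph(gh)-\ph(g)\ph(h)\Vert\leq\eps$ for every $g\in G$. Then there are a projection $P\in\MM$, a representation $\rho\colon G\to\mathcal U(P\MM P)$ and a partial isometry $U\in P\MM\one$ such that
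\begin{gather*}
\Vert\ph(g)-U^*\rho(g)U\Vert\leq53\eps,\qquad g\in G,\\
\Vert\one-U^*U\Vert\leq6\eps,\qquad\Vert P-UU^*\Vert\leq16\eps.
\end{gather*}
\end{theorem}

\begin{proof}
Compare both terms in $\eta(x)=\EE_y\EE_z\Vert\ph(x)^*\ph(xz)-\ph(y)^*\ph(yz)\Vert$ with $\ph(z)$. This shows that $\eta(x)\leq2\eps$ for every $x$, so Theorem \ref{main} gives the last two bounds. The second line of \eqref{chain} gives
\[
\Vert\ph(g)-U^*\rho(g)PY\Vert\leq18\eps,\qquad g\in G.
\]
The hypothesis at $g=e$ says that $\Vert\one-\ph(e)\Vert\leq\eps$, and hence $\Vert\one-U^*Y\Vert\leq19\eps$. It follows that
\[
\Vert PY-U\Vert=\Vert(P-UU^*)Y+U(U^*Y-\one)\Vert\leq35\eps.
\]
Adding the two displayed bounds proves the theorem.
\end{proof}

\end{document}
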